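\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ttC}{\mathtt{C}}
\newcommand{\Gr}{\mathtt{Gr}}
\newcommand{\Grc}{\mathtt{Grc}}
\newcommand{\Cut}{\mathtt{Cut}}
\newcommand{\Prop}{\mathtt{Prop}}
\newcommand{\Free}{\mathbb{F}}
\newcommand{\Min}{\mathfrak{M}}
\newcommand{\term}[1]{\mathsf{1}_{#1}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\head}[1]{\par\vskip .5em\noindent\textbf{#1}}

\begin{document}

\title[Minimal models for hereditary classes of graphs]{Minimal models for hereditary classes of graphs and for PROPs}
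\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all classes of unoriented graphs, closed under insertions and subgraphs, whose terminal (hyper)operad has a quadratic minimal model, and we construct these models over the integers. For connected graphs the answer is a single infinite sequence that leads from modular to cyclic operads. We also describe the minimal model of the operad governing PROPs in terms of linear extensions and shuffles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An operad-like structure is specified by the graphs along which its elements may be composed. In the language of Batanin and Markl~\cite{BM}, these graphs form an operadic category~$\ttC$, the structures in question are the algebras of the terminal $\ttC$-operad $\term\ttC$, and a minimal model of $\term\ttC$ governs their strongly homotopy versions. Batanin, Markl and Obradovi\'c~\cite{BMO} found this model, in characteristic zero, for the category $\Grc$ of connected graphs. From it they derived the models for modular, cyclic and ordinary operads and for wheeled properads. All these models have quadratic differentials, and their components are chain complexes of polytopes.

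\head{Our aim} is to find the exact range in which a quadratic minimal model exists, and to construct the model throughout that range. We work with \emph{hereditary} classes of graphs, which are closed under insertion and under passage to subgraphs, see Definition~\ref{hereditary}. Such a class is called \emph{Koszul} if its terminal operad has a quadratic minimal model. We classify the Koszul hereditary classes of unoriented graphs over every field. The connected graphs and the trees treated in~\cite{BMO} turn out to be the two ends of an infinite sequence, and the only members of it whose models come from polytopes.

\head{Comparison with other approaches.}
The operad governing modular operads was shown to be Koszul by Ward~\cite{Ward}. The models of~\cite{BMO} give this result and its analogs in the setting of operadic categories~\cite{BM}, and Kaufmann and Ward~\cite{KW} extended it to all cubical Feynman categories. In the cubical case each operation carries exactly one generator of the minimal model.

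For disconnected graphs, Stoeckl~\cite{St} proved by Gr\"obner bases that the operads governing PROPs and wheeled PROPs are Koszul. Kaufmann and Ward~\cite{KW2} proved the same for Schwarz's modular operads, using a distributive law. Stoeckl also showed that his models do not come from polytopes, and he proposed to look for simpler combinatorial descriptions modelled on the Lie cooperad. Proposition~\ref{all} and Theorem~\ref{props} provide them.

These papers establish Koszulity for particular structures or under a sufficient condition. To our knowledge, the classification, the infinite families occurring in it, and the presentation of the model for PROPs are new.

\head{Warning.} The algebras of our operads, PROPs included, have no units. Over a general ring, a minimal model means a free resolution with decomposable differential. We do not claim that it is cofibrant in positive characteristic.

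\head{The models.} The results are located as follows.

$\bullet$ Let $\Grc_t$ consist of the connected graphs in which each nonempty set $F$ of edges satisfies $|F|>t\cdot b_1(F)$, where $b_1$ is the first Betti number, and let $\Grc_\infty$ be the class of trees. \emph{The Koszul hereditary classes of connected graphs are precisely}
\[
\Grc=\Grc_0\supset\Grc_1\supset\Grc_2\supset\cdots\supset\Grc_\infty .
\]
The generators of the model attached to a graph form the top Orlik--Solomon module of a matroid on its edges. See Theorems~\ref{sparse} and~\ref{connected}. The case $t=0$ of Theorem~\ref{sparse} is the main theorem of~\cite{BMO}.

$\bullet$ Let $\Cut_k$ consist of the loopless graphs in which each subgraph with at least two vertices has a cut crossed by at most $k$ edges. \emph{The Koszul hereditary classes that admit disconnected graphs are precisely the classes $\Cut_k$, $0\le k\le\infty$, and the class $\Gr$ of all graphs.} See Theorem~\ref{disconnected}.

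$\bullet$ For oriented graphs, the same two theorems classify the connected classes that contain a wheel, and the disconnected classes that contain none.

$\bullet$ \emph{A strongly homotopy PROP has one operation for each wheel-free graph with a linear extension of its vertices. These operations satisfy Stasheff's identities and vanish on the shuffles coming from disjoint unions.} Theorem~\ref{props} makes this precise and gives a basis of the generators.

\head{Methods used.}
We replace the polytope of a graph by the lattice of its contractions that remain in the class. A class is Koszul if and only if these lattices are graded and have homology only in the top degree, and the top cycles then generate the model. This is a version for graphs of the relation between Koszulity and Cohen--Macaulay posets due to Fresse~\cite{Fr} and Vallette~\cite{Va}. Our proof uses the filtration by the root vertex, as in~\cite{KW}, and the Whitney complex of a poset, which goes back to~\cite{Ba}.

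For $\Grc_t$ the lattices are geometric. For $\Cut_k$ and for PROPs we prove a vanishing theorem valid for every submodular function. To exclude all other connected classes, we subdivide a graph as far as possible without creating a nontrivial quotient in the class. One further subdivision of each edge then produces a homologically nontrivial sphere, whose dimension is dictated by Koszulity.

\head{Limitations.}
The classification is complete for unoriented graphs only. We do not classify the oriented classes of connected wheel-free graphs, nor the oriented classes of disconnected type that contain wheels but no loops. Classes defined by conditions on the legs are not hereditary in our sense.

\head{Plan of the paper.}
Section~\ref{recollections} collects what we need about lattices, graphs and free operads. The general model is built in Section~\ref{general}. Section~\ref{sec-connected} treats connected graphs, and Section~\ref{other} treats disconnected graphs and PROPs.

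\head{Conventions.}
The ground ring $\bbk$ is $\bbZ$ or a field of any characteristic. It is a field whenever we speak of Koszul classes. Differentials have degree $-1$. We write $|X|$ for the cardinality of a set or the length of a word.

\section{Recollections}
\label{recollections}

\subsection{Homology of lattices}
For a finite poset $L$ with least element $\hat0$ and greatest element $\hat1\ne\hat0$, put $L^\circ:=L\setminus\{\hat0,\hat1\}$. Topological terms applied to a poset refer to its complex of chains. The empty poset has reduced homology $\bbk$ in degree $-1$. Two pointwise comparable order-preserving maps are homotopic~\cite[Section~10]{Bj2}. The following is a standard consequence.

\begin{lemma}
\label{crosscut}
Let $L$ be a family of subsets of a finite nonempty set $S$ that is closed under intersections and contains $\emptyset$ and $S$. Then $L^\circ$ is homotopy equivalent to the simplicial complex $\Delta$ of all sets contained in a member of $L\setminus\{S\}$.
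\end{lemma}

\begin{proof}
Send a nonempty face of $\Delta$ to the least member of $L$ containing it. This retracts the face poset onto $L^\circ$, and the retraction is comparable with the identity.
\end{proof}

Suppose that all maximal chains $\hat0=x_0<\cdots<x_r=\hat1$ of $L$ have the same length~$r$. Let $W(L)$ be the free module on these chains, and let $d_i$, $0<i<r$, be the linear map that omits~$x_i$. Then
\[
Z(L):=\bigcap_{0<i<r}\ker d_i=\widetilde H_{r-2}(L^\circ)
\]
is a direct summand of $W(L)$. For $x\in L^\circ$, keep only the chains passing through $x$ and cut them at $x$. This commutes with the omission of elements of any other rank, and so defines
\[
\delta_x:Z(L)\longrightarrow Z([x,\hat1])\ot Z([\hat0,x]).
\]

Let now $L$ be the lattice of flats of a loopless matroid of rank $r\ge1$ on a set $E$. For an ordered basis $(e_1,\ldots,e_r)$ put $[e_1,\ldots,e_r]:=\sum_{\sigma\in\Sigma_r}\sgn(\sigma)\,c_\sigma$, where $c_\sigma$ is the chain in which $x_i$ is spanned by the last $i$ terms of $(e_{\sigma(1)},\ldots,e_{\sigma(r)})$.

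\begin{theorem}[Folkman~\cite{Fo}, Orlik--Solomon~\cite{OS}; see~\cite{Bj}]
\label{OS}
The reduced homology of $L^\circ$ vanishes outside degree $r-2$. The assignment $e_1\wedge\cdots\wedge e_r\mapsto[e_1,\ldots,e_r]$ identifies $Z(L)$ with the quotient of $\bigwedge^r\bbk^E$ by the monomials that are not bases and by all sums
\[
\sum_{i=0}^r(-1)^i\,e_0\wedge\cdots\wedge\widehat{e_i}\wedge\cdots\wedge e_r .
\]
\end{theorem}

It follows from the definition that, for a flat $x$ of rank $r-p$, the element $\delta_x[e_1,\ldots,e_r]$ vanishes unless exactly $r-p$ of the $e_i$ lie in $x$. If they are the last ones, then
\begin{equation}
\label{residue}
\delta_x[e_1,\ldots,e_r]=[e_1,\ldots,e_p]\ot[e_{p+1},\ldots,e_r].
\end{equation}
The two factors are formed in the contraction by $x$ and in the restriction to $x$.

\subsection{Hereditary classes of graphs}
A graph $\Gamma$ is finite and has a nonempty set $V(\Gamma)$ of vertices. Loops, multiple edges and legs are allowed, and $E(\Gamma)$ is the set of internal edges. A \emph{corolla} has one vertex and no edges. A \emph{wheel} is a coherently oriented cycle.

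A \emph{subgraph} $H$ consists of a nonempty set of vertices and some of the edges between them. The remaining half-edges at these vertices are its legs. The graph $\Gamma/H$ arises by deleting $E(H)$ and merging $V(H)$ into one vertex.

\begin{definition}
\label{hereditary}
Let $\ttC$ be a class of unoriented graphs, or a class of oriented graphs, that contains a graph with at least two vertices. Assume that membership depends only on the isomorphism type of a graph with its legs erased. We call $\ttC$ \emph{hereditary} if the following conditions hold.
\begin{itemize}
\item[(H1)] If $H\in\ttC$ and $\Gamma/H\in\ttC$, then $\Gamma\in\ttC$.
\item[(H2)] Either all members of $\ttC$ are connected and $\ttC$ contains their connected subgraphs (\emph{connected type}), or $\ttC$ contains all subgraphs of its members (\emph{disconnected type}).
\end{itemize}
\end{definition}

From now on $\ttC$ is hereditary. If it has connected type, all graphs and subgraphs are understood to be connected.

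A \emph{contraction} $x$ of a graph $\Gamma$ is a family of subgraphs, called its \emph{fibers}, whose vertex sets partition $V(\Gamma)$. Collapsing all fibers gives the quotient $\Gamma/x$. By repeated use of (H1), $\Gamma$ belongs to $\ttC$ if $\Gamma/x$ and all fibers do. We write $x\le y$ if each fiber of $x$ lies in a fiber of~$y$, and put
\[
L(\Gamma):=\{x\mid\Gamma/x\in\ttC\}.
\]
This makes sense even when $\Gamma\notin\ttC$. In the connected type, contractions are the same as subsets of $E(\Gamma)$, and the meet $x\wedge y$ is the intersection. In the disconnected type, the fibers of $x\wedge y$ are the nonempty intersections of fibers of $x$ with fibers of $y$.

\begin{lemma}
\label{basic}
\begin{itemize}
\item[(i)] A graph $\Gamma'$ that becomes a member of $\ttC$ after identifying some of its vertices belongs to $\ttC$.
\item[(ii)] For every graph $\Gamma$, the set $L(\Gamma)$ is closed under meets.
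\item[(iii)] For $\Gamma\in\ttC$ and $x\in L(\Gamma)$ one has $[x,\hat1]\cong L(\Gamma/x)$ and $[\hat0,x]\cong\prod_{H\in x}L(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In the disconnected type, $\ttC$ contains the edgeless graph on two vertices, hence all edgeless graphs, and (H1) applies. In the connected type, $\ttC$ contains the tree with one edge, hence all trees. Join each set of identified vertices by a tree of new edges. The resulting graph is in $\ttC$ by (H1), and it contains $\Gamma'$.

(ii) Let $x,y\in L(\Gamma)$ and $z=x\wedge y$. The fibers of $\Gamma/z\to\Gamma/x$ are the graphs $H/z$ for $H\in x$. None of their edges is collapsed by $y$, so each of them becomes a subgraph of $\Gamma/y$ after identifying vertices. They lie in $\ttC$ by (i), and $\Gamma/z\in\ttC$ by (H1).

(iii) The first isomorphism is clear. For $y\le x$, (H1) and (H2) show that $\Gamma/y\in\ttC$ if and only if $H/y\in\ttC$ for all $H\in x$. This gives the second one.
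\end{proof}

A subgraph $H$ of $\Gamma\in\ttC$ is \emph{admissible} if it is neither a corolla nor $\Gamma$, and $\Gamma/H\in\ttC$. We regard it as the element of $L(\Gamma)^\circ$ whose other fibers are corollas. A member of $\ttC$ is \emph{prime} if it is not a corolla and has no admissible subgraph. By Lemma~\ref{basic}(iii), $y$ covers $x$ in $L(\Gamma)$ exactly when $\Gamma/y$ arises from $\Gamma/x$ by collapsing one prime subgraph.

\subsection{Free operads}
We use the $1$-connected operads of~\cite{BM,BMO}, written without auxiliary orders on graphs. A \emph{$\ttC$-operad} $P$ assigns a chain complex $P(\Gamma)$ to each $\Gamma\in\ttC$, functorially in isomorphisms, with the constant value $\bbk$ on corollas. For admissible $H\subset\Gamma$ it has equivariant compositions
\[
\circ_H:P(\Gamma/H)\ot P(H)\longrightarrow P(\Gamma).
\]
They are associative for nested subgraphs and commute, with the Koszul sign, for disjoint ones. In the terminal operad $\term\ttC$ all components are $\bbk$ and all compositions are identities.

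Let $D$ be a collection of graded modules vanishing on corollas. The free operad $\Free(D)$ is a sum over trees of nested subgraphs, cf.~\cite[Subsection~1.2]{BMO}. If $\Gamma$ is not a corolla, sorting these trees by their root gives
\begin{equation}
\label{free}
\Free(D)(\Gamma)=\bigoplus_{x\in L(\Gamma),\ x\ne\hat1}D(\Gamma/x)\ot\bigotimes_{H\in x}\Free(D)(H).
\end{equation}
A \emph{minimal model} of $\term\ttC$ is a componentwise quasi-isomorphism $\rho:(\Free(D),\pa)\to\term\ttC$ of dg operads, where $D$ consists of free modules and $\pa D$ of decomposable elements. It is \emph{quadratic} if $\pa D$ consists of linear combinations of compositions of two generators. The existence of such a model is the usual characterization of Koszulity, cf.~\cite{BM}, and we take it as the definition.

\section{Minimal model for $\term\ttC$}
\label{general}

\subsection{The construction}

\begin{definition}
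The class $\ttC$ is \emph{spherical} over $\bbk$ if, for each $\Gamma\in\ttC$ other than a corolla, all maximal chains of $L(\Gamma)$ have the same length $r(\Gamma)$, and $\widetilde H_i(L(\Gamma)^\circ;\bbk)=0$ for $i\ne r(\Gamma)-2$.
\end{definition}

We call $r(\Gamma)$ the \emph{rank}. Corollas have rank $0$, and the graphs of rank $1$ are the primes. Lemma~\ref{basic}(iii) gives
\begin{equation}
\label{additive}
r(\Gamma)=r(\Gamma/x)+\sum_{H\in x}r(H),\qquad x\in L(\Gamma).
\end{equation}
For a spherical class we define the generators by
\[
D(\Gamma):=Z(L(\Gamma)),\quad\text{placed in degree } r(\Gamma)-1,
\]
with $D=0$ on corollas. The derivation $\pa$ of $\Free(D)$ is given on $\mu\in D(\Gamma)$ by
\begin{equation}
\label{differential}
\pa\mu:=\sum_{H\ \text{admissible}}(-1)^{r(\Gamma/H)}\circ_H(\delta_H\mu).
\end{equation}
Let $\rho:\Free(D)\to\term\ttC$ send the unique maximal chain of each prime graph to $1$, and the generators of higher rank to $0$.

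\begin{lemma}
One has $\pa^2=0$ and $\rho\pa=0$.
\end{lemma}

\begin{proof}
A component of $\pa^2\mu$ is indexed by a tree with three vertices. Let their ranks be $p,q,s$, where $p$ belongs to the root. Each component receives two contributions.

Suppose that the two subgraphs are nested, the smaller one having rank $s$. Both contributions come from the same chains of $\mu$. Their signs are $(-1)^{p+q}(-1)^p$ and $(-1)^p(-1)^{p-1}(-1)^q$, so they cancel.

Suppose that the subgraphs $H$ and $H'$ are disjoint. We must compare a chain that first collapses $H$ and then $H'$ with the chain that makes the same steps for $H'$ first. One passes between them by $qs$ exchanges of consecutive steps in $L(H)\times L(H')$. Each exchange takes place in an interval with exactly two middle elements, so it changes the sign of the coefficient in the cycle $\mu$. Including the Koszul sign, the two contributions therefore carry the signs $(-1)^q$ and $(-1)^s(-1)^{qs}(-1)^{(q-1)(s-1)}=-(-1)^q$.

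For degree reasons, $\rho\pa\mu$ can be nonzero only in rank $2$. There it is minus the sum of the coefficients of $\mu$, which vanishes because $d_1\mu=0$.
\end{proof}

\begin{theorem}
\label{criterion}
\begin{itemize}
\item[(i)] If $\ttC$ is spherical, then $\Min_\ttC:=(\Free(D),\pa)\stackrel\rho\to\term\ttC$ is a quadratic minimal model.
\item[(ii)] Over a field, every Koszul hereditary class is spherical.
\end{itemize}
\end{theorem}

Over $\bbZ$ the components of $\Min_\ttC$ are bounded complexes of free abelian groups. Thus $\rho$ remains a quasi-isomorphism after extension of scalars to any commutative ring. The next two subsections contain the proof of the theorem.

\subsection{A chain complex}
In this subsection, $D$ is any collection of free graded modules vanishing on corollas, $\pa$ is any quadratic differential on $\Free(D)$, and $\rho:\Free(D)\to\term\ttC$ is any morphism of dg operads. The \emph{size} of a graph is its number of vertices plus its number of edges. For $\Gamma\in\ttC$ other than a corolla put
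\[
K(\Gamma):=\bigoplus_{x\in L(\Gamma),\ x\neq\hat1}D(\Gamma/x).
\]
Let $\kappa:\Free(D)(\Gamma)\to K(\Gamma)$ apply $\rho$ to all factors $\Free(D)(H)$ in~\eqref{free}, and let $\epsilon:K(\Gamma)\to\bbk$ be $\rho$ on each summand. If $\mu\in D(\Gamma/x)$ and $\pa\mu=\sum\mu'\circ_H\mu''$, put $d_K\mu:=\sum\rho(\mu'')\mu'$. This lies in the summands indexed by elements $y>x$.

Since $\rho$ is a morphism of dg operads, $\kappa\pa=d_K\kappa$ and $\epsilon\kappa=\rho$. Applying these identities to generators gives $d_K^2=0$ and $\epsilon d_K=0$. The summands indexed by $y\ge x$ form the subcomplex $K(\Gamma/x)$. Those indexed by $L(\Gamma)^\circ$ form a subcomplex $K^\circ(\Gamma)$. We write a tilde for a complex augmented by $\epsilon$, with $\bbk$ in degree $-1$. There is an exact sequence
\begin{equation}
\label{sequence}
0\longrightarrow\widetilde K^\circ(\Gamma)\longrightarrow\widetilde K(\Gamma)\longrightarrow D(\Gamma)\longrightarrow0,
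\end{equation}
in which $D(\Gamma)$ has zero differential.

\begin{lemma}
\label{whitney}
Assume that $\rho$ is a quasi-isomorphism on all graphs of size less than that of~$\Gamma$. Then $H_*(\widetilde K^\circ(\Gamma))\cong\widetilde H_*(L(\Gamma)^\circ)$. Moreover, $\rho$ is a quasi-isomorphism on $\Gamma$ if and only if the connecting maps $D(\Gamma)_j\to H_{j-1}(\widetilde K^\circ(\Gamma))$ of~\eqref{sequence} are isomorphisms for all $j$.
\end{lemma}

\begin{proof}
Filter both~\eqref{free} and $K(\Gamma)$ by the size of $\Gamma/x$. The part of $\pa$ that acts on the root lowers this size, and so does $d_K$. On the associated graded complexes, $\kappa$ is thus a sum of tensor products of an identity with the maps $\rho$ for proper subgraphs of $\Gamma$. Hence $\kappa$ is a quasi-isomorphism. Since $\epsilon\kappa=\rho$, the map $\rho$ is a quasi-isomorphism on $\Gamma$ exactly when $\widetilde K(\Gamma)$ is acyclic. This proves the second assertion.

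The same argument applied to $\Gamma/x$ shows that $\epsilon:K(\Gamma/x)\to\bbk$ is a quasi-isomorphism for every $x\in L(\Gamma)^\circ$. Consider the double complex
\[
T:=\bigoplus_{x_0<\cdots<x_p\ \text{in}\ L(\Gamma)^\circ}K(\Gamma/x_p),
\]
whose second differential is the alternating sum of the omissions of the $x_i$. The omission of $x_p$ uses the inclusion $K(\Gamma/x_p)\subset K(\Gamma/x_{p-1})$.

The maps $\epsilon$ give a quasi-isomorphism from $T$ to the chain complex of $L(\Gamma)^\circ$. On the other hand, $D(\Gamma/y)$ occurs in $T$ tensored with the chain complex of the poset $(\hat0,y]$, which is a cone. So the inclusions of the summands with $p=0$ give a quasi-isomorphism $T\to K^\circ(\Gamma)$. Both maps preserve the augmentations, and the first assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{criterion}}
(i) We use induction on the size of $\Gamma$. The claim is clear in ranks $0$ and $1$, so let $r=r(\Gamma)\ge2$. By Lemma~\ref{whitney}, $\widetilde K^\circ(\Gamma)$ has homology only in degree $r-2$, which is its top degree. In that degree it is the sum of the modules $D(\Gamma/x)$ over the atoms $x$ of $L(\Gamma)$. Adding $\hat0$ to each chain identifies this sum with
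\[
\bigcap_{1<i<r}\ker d_i\subset W(L(\Gamma)).
\]
Only prime subgraphs contribute to $d_K$. Hence $d_K$ equals $\pm d_1$ on this module, and its kernel is $Z(L(\Gamma))$. For the same reason, the connecting map is the identity of $Z(L(\Gamma))$ up to sign. Lemma~\ref{whitney} completes the induction.

(ii) Let $(\Free(D),\pa)$ be any quadratic minimal model. Give a composition of $n$ generators of total degree $j$ the \emph{weight} $n+j$. The weight is additive under compositions and is preserved by $\pa$. The homology of $\Free(D)(\Gamma)$ is one-dimensional, so it has a single weight $r(\Gamma)$. Since the compositions of $\term\ttC$ are isomorphisms, $r(\Gamma)=r(\Gamma/H)+r(H)$ for admissible $H$.

For a prime graph, $\Free(D)(\Gamma)=D(\Gamma)$ has zero differential, so $r(\Gamma)=1$. It follows that every maximal chain of every $L(\Gamma)$ has length $r(\Gamma)$.

We show by induction that all of $\Free(D)(\Gamma)$ has weight $r(\Gamma)$. This holds for the decomposable elements by the induction hypothesis. A summand of any other weight therefore consists of generators and has zero differential. It is also acyclic, so it vanishes. Thus $D(\Gamma)$ is concentrated in degree $r(\Gamma)-1$. By Lemma~\ref{whitney}, $\widetilde H_*(L(\Gamma)^\circ)$ is concentrated in degree $r(\Gamma)-2$. \qed

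\begin{remark}
\label{orientations}
Replacing an unoriented class by the class of all orientations of its members does not change the lattices $L(\Gamma)$. The oriented class is therefore spherical whenever the unoriented one is, and its model is given by the same formulas.
\end{remark}

\section{Connected graphs}
\label{sec-connected}

\subsection{Minimal model for $\term{\Grc_t}$}
For an integer $t\ge0$ and a set $F$ of edges of a graph, put
\[
f_t(F):=|F|-t\cdot b_1(F).
\]
Thus $\Grc_t$ consists of the connected graphs with $f_t(F)>0$ for all nonempty $F$. For the class $\Grc_\infty$ of trees we put $f_\infty(F):=|F|$.

The class $\Grc_0$ contains all connected graphs, and $\Grc_1$ contains the loopless ones. The class $\Grc_2$ is given by Laman's condition that any $n\ge2$ vertices span at most $2n-3$ edges, loops being excluded. In general the inequalities are Whiteley's conditions of $t$-parallel independence~\cite{Wh}, see also~\cite{DMR}. They are also the power-counting conditions for ultraviolet convergence of a scalar Feynman graph in dimension~$2t$. The classes are distinct, since the shortest cycle in $\Grc_t$ has length $t+1$.

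\begin{theorem}
\label{sparse}
For $0\le t\le\infty$, the class $\Grc_t$ is hereditary and spherical over $\bbZ$, with $r(\Gamma)=f_t(E(\Gamma))$. For $\Gamma\in\Grc_t$, the poset $L(\Gamma)$ is the lattice of flats of the matroid on $E(\Gamma)$ with rank function
\[
\rk(F):=\min_{F'\supset F}f_t(F').
\]
Consequently $\term{\Grc_t}$ has a minimal model generated by the symbols $[e_1,\ldots,e_r]$, for ordered bases of these matroids, subject to the relations of Theorem~\ref{OS}. Its differential is
\begin{equation}
\label{OSdifferential}
\pa[e_1,\ldots,e_r]=\sum_H(-1)^p\sgn(\sigma)\,[e_{\sigma(1)},\ldots,e_{\sigma(p)}]\circ_H[e_{\sigma(p+1)},\ldots,e_{\sigma(r)}].
\end{equation}
Here $H$ runs over the admissible subgraphs containing exactly $r(H)$ of the $e_i$, the unshuffle $\sigma$ moves these $e_i$ to the end, and $p=r-r(H)$.
\end{theorem}

\begin{proof}
Write $f=f_t$. The function $b_1$ is the nullity function of the graphic matroid, so $f$ is submodular:
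\[
f(F\cap G)+f(F\cup G)\le f(F)+f(G).
\]
For $F\subset F'$, the value of $f$ on $F'\setminus F$ in the graph $\Gamma/F$ is $f(F')-f(F)$.

Condition (H2) is clear. Let $H$ and $\Gamma/H$ belong to $\Grc_t$, and put $G=E(H)$. Then
\[
f(F)\ge f(F\cap G)+\big(f(F\cup G)-f(G)\big).
\]
Both summands are nonnegative, and one of them is positive if $F\ne\emptyset$. This proves (H1) for finite $t$. For trees (H1) is obvious.

Let $\Gamma\in\Grc_t$. The function $\rk$ is monotone and vanishes on $\emptyset$. It is submodular, as one sees by applying the inequality for $f$ to minimizing sets. Adding an edge raises $f$, and hence $\rk$, by at most $1$. So $\rk$ is the rank function of a matroid.

We claim that $F$ is a flat if and only if $f(F')>f(F)$ for all $F'\supsetneq F$. If this condition holds, then $\rk(F\cup\{e\})>f(F)=\rk(F)$ for each $e\notin F$, so $F$ is a flat. Conversely, let $F$ be a flat. Then $f(F')\ge\rk(F')>\rk(F)$ for all $F'\supsetneq F$. The minimum defining $\rk(F)$ is thus attained at $F$, and the condition follows.

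The condition says exactly that $\Gamma/F\in\Grc_t$. In particular $\emptyset$ is a flat, so the matroid is loopless. The remaining assertions follow from Theorems~\ref{OS} and~\ref{criterion} and from~\eqref{residue}.
\end{proof}

\begin{example}
For $t=0$ and $t=\infty$ the only basis is $E(\Gamma)$. Then $D(\Gamma)=\det(E(\Gamma))$, and~\eqref{OSdifferential} is the differential of~\cite{BMO} up to sign conventions. For $t=1$ the matroid is the graphic one, and the model is a relative of the resolutions studied by Lyskov~\cite{Ly} and Coron~\cite{Co}.

For $0<t<\infty$, the cycle of length $t+2$ has rank $2$ and its lattice has $t+2$ atoms. The top degree of the corresponding component of the model is thus free of rank $t+1>1$. This component is therefore not the chain complex of a polytope.
\end{example}

\subsection{The classification}

\begin{theorem}
\label{connected}
Let $\ttC$ be a hereditary class of connected type, and let $\bbk$ be any field.
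\begin{itemize}
\item[(i)] If $\ttC$ is unoriented, it is Koszul if and only if $\ttC=\Grc_t$ for some $0\le t\le\infty$.
\item[(ii)] If $\ttC$ is oriented and contains a wheel, it is Koszul if and only if it consists of all orientations of the members of $\Grc_t$ for some $0\le t<\infty$.
\end{itemize}
\end{theorem}

\begin{example}
Connected simple graphs form a hereditary class whose shortest cycle is the triangle. It contains the complete graph on four vertices, which is not in $\Grc_2$. Hence this class is not Koszul.
\end{example}

The listed classes are Koszul by Theorem~\ref{sparse} and Remark~\ref{orientations}. For the converse, let $\ttC$ be Koszul, and hence spherical. It contains all trees. If it is unoriented and contains no cycle, it equals $\Grc_\infty$.

We treat the remaining cases together. In the oriented case, `cycle' will mean a wheel, and an edge will always be subdivided into a coherently oriented path. Let $t+1$ be the least length of a cycle in $\ttC$. By (H1) and~\eqref{additive}, subdividing an edge once keeps a graph in $\ttC$ and raises its rank by $1$.

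\begin{lemma}
\label{rank}
Each $\Gamma\in\ttC$ has rank $f_t(E(\Gamma))$.
\end{lemma}

\begin{proof}
This holds for trees by~\eqref{additive}. The cycle of length $t+1$ is prime, because its proper quotients are shorter cycles or corollas. We use induction on $b_1(\Gamma)$. Choose an edge $e$ that is not a bridge, and replace it by a path of length $t+1$. The resulting graph has rank $r(\Gamma)+t$. Collapsing its subgraph $\Gamma-e$ gives the cycle of length $t+1$. Hence $r(\Gamma)=r(\Gamma-e)+1-t$, as required.
\end{proof}

Call a connected graph \emph{inert} if its only quotient in $\ttC$ is the corolla. Quotients of inert graphs are inert. The next argument imitates the way in which the socle of an Artinian monomial algebra determines its last Betti numbers.

\begin{lemma}
\label{inert}
Each inert graph $\Gamma$ satisfies $f_t(E(\Gamma))\le0$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_s$ be the edges of $\Gamma$. We may assume that $s\ge1$. No $e_i$ is a bridge, since collapsing all other edges would then give a tree with one edge.

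For a vector $a=(a_1,\ldots,a_s)$ of positive integers, let $\Gamma(a)$ be obtained by replacing each $e_i$ by a path of length $a_i$. Collapsing all edges outside the $i$th path gives a cycle of length $a_i$. So if $\Gamma(a)$ is inert, then $a_i\le t$ for all $i$. As $\Gamma(1,\ldots,1)$ is inert, we can choose a coordinatewise maximal $a$ for which $\Gamma(a)$ is inert. Put
\[
\Upsilon:=\Gamma(a_1+1,\ldots,a_s+1),\qquad
\Delta:=\{F\subset E(\Upsilon)\mid\Upsilon/F\text{ is not inert}\}.
\]
Then $\Delta$ is the simplicial complex of the sets contained in a member of $L(\Upsilon)\setminus\{\hat1\}$.

Choose an edge $g_i$ on the $i$th path of $\Upsilon$, and let $G=\{g_1,\ldots,g_s\}$. If $F$ meets all $s$ paths, then $\Upsilon/F$ is a quotient of $\Gamma(a)$, so $F\notin\Delta$. By the maximality of $a$, each set $G\setminus\{g_i\}$ belongs to $\Delta$. Sending every edge of the $i$th path to $g_i$ therefore defines a simplicial retraction of $\Delta$ onto the boundary of the simplex $G$. Hence
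\[
\widetilde H_{s-2}(\Delta)\ne0 .
\]
This includes the case $s=1$, in which $\Delta=\{\emptyset\}$.

By Lemma~\ref{basic}(ii), $L(\Upsilon)$ has a least element. It is the empty set, since otherwise $\Delta$ would be a cone. Thus $\Upsilon\in\ttC$. Lemma~\ref{crosscut} and sphericity now force $r(\Upsilon)=s$. By Lemma~\ref{rank},
\[
s=a_1+\cdots+a_s+s-t\cdot b_1(\Gamma).
\]
Therefore $|E(\Gamma)|=s\le a_1+\cdots+a_s=t\cdot b_1(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{connected}]
Let $\Gamma\in\ttC$. By (H2) and Lemma~\ref{rank}, $f_t$ is positive on each nonempty connected set of edges of $\Gamma$. Since $f_t$ is additive over components, the underlying graph of $\Gamma$ lies in $\Grc_t$.

Conversely, let the underlying graph of $\Gamma$ lie in $\Grc_t$ and have at least one edge. By Lemma~\ref{inert}, there is $x\neq\hat1$ with $\Gamma/x\in\ttC$. The fibers of $x$ are proper subgraphs of $\Gamma$, so they belong to $\ttC$ by induction on the size. Hence $\Gamma\in\ttC$ by (H1).
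\end{proof}

\section{Other cases}
\label{other}

All classes in this section have disconnected type. We write $\Pi_V$ for the lattice of partitions of a set $V$. It is the lattice of flats of the graphic matroid of the complete graph on $V$, whose elements are the pairs $uv$ of distinct vertices.

\subsection{Minimal model for $\term\Gr$}
The class $\Gr$ of all graphs governs Schwarz's modular operads, and its oriented version governs wheeled PROPs. Their Koszulity in characteristic zero is due to~\cite{KW2,St}.

\begin{proposition}
\label{all}
The class $\Gr$ is spherical over $\bbZ$, with $r(\Gamma)=|V(\Gamma)|+|E(\Gamma)|-1$. If $\Gamma$ has an edge that is not a loop, then $D(\Gamma)=0$. Otherwise the generators and their differentials are given by Theorem~\ref{OS} and formula~\eqref{OSdifferential}, for the direct sum of the matroid of the complete graph on $V(\Gamma)$ with the free matroid on $E(\Gamma)$.
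\end{proposition}

\begin{proof}
The primes are the edgeless graph on two vertices and the vertex with one loop. This gives the rank. If all edges are loops, then $L(\Gamma)=\Pi_{V(\Gamma)}\times2^{E(\Gamma)}$ is the lattice of flats of the stated matroid. Otherwise let $y\in L(\Gamma)^\circ$ have a single fiber, consisting of all vertices and all loops. Then $x\wedge y\ne\hat0$ for each $x\ne\hat0$, and the inequalities $x\ge x\wedge y\le y$ show that $L(\Gamma)^\circ$ is contractible.
\end{proof}

\subsection{A lemma on submodular functions}
Let $V$ be a set with $n\ge1$ elements. Let $\Lambda(V)$ be the exterior algebra over $\bbZ$ on the pairs of distinct elements of $V$. The pairs have degree $1$, and the differential is the derivation sending each pair to $1$. A monomial \emph{crosses} a subset $X\subset V$ if one of its pairs has exactly one element in $X$.

For a function $\phi:2^V\to\mathbb R$ and $c\in\mathbb R$, let $N(V,\phi,c)$ be the quotient complex of $\Lambda(V)$ whose basis consists of the monomials that cross every proper nonempty $X\subset V$ with $\phi(X)<c$. For large $c$ this is Vassiliev's complex of connected graphs~\cite{Vas}, for which the following lemma is classical.

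\begin{lemma}
\label{submodular}
If $\phi$ is submodular, then the homology of $N(V,\phi,c)$ is free and concentrated in degree $n-1$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ the complex is $\bbZ$, so let $n\ge2$.

We may assume that $\phi$ is injective. Indeed, first lower $c$ slightly so that it is not a value of $\phi$. Adding a small positive multiple of $|X|\cdot|V\setminus X|$ to $\phi$ makes the submodular inequality strict for incomparable sets. A much smaller generic perturbation then makes $\phi$ injective. None of these steps changes the complex.

For very small $c$ the complex is $\Lambda(V)$, which is acyclic. We let $c$ grow. The complex can change only when $c$ passes a value $c_0=\phi(A)$ with $\emptyset\ne A\ne V$. Put $B=V\setminus A$. If $\phi(B)<c_0$, nothing changes. Otherwise there is an exact sequence
\[
0\longrightarrow N'\longrightarrow N(V,\phi,c_0)\longrightarrow N(V,\phi,c_0+\varepsilon)\longrightarrow0
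\]
for small $\varepsilon>0$, where $N'$ is spanned by the basis monomials that do not cross $A$. Define
\[
\phi_A(X):=\min\{\phi(X),\phi(X\cup B)\},\qquad
\phi_B(Y):=\min\{\phi(Y),\phi(Y\cup A)\}
\]
for $X\subset A$ and $Y\subset B$. These functions are submodular, as one sees by applying the inequality for $\phi$ to minimizing sets. We claim that
\begin{equation}
\label{splitting}
N'\cong N(A,\phi_A,c_0)\ot N(B,\phi_B,c_0).
\end{equation}

A monomial that does not cross $A$ is a product $\alpha\wedge\beta$ with $\alpha\in\Lambda(A)$ and $\beta\in\Lambda(B)$. If it belongs to the basis of $N'$, then $\alpha$ and $\beta$ belong to the bases of the two factors, by the definition of $\phi_A$ and $\phi_B$.

Conversely, let $\alpha$ and $\beta$ belong to these bases, and let $X\subset V$ be proper and nonempty with $\phi(X)<c_0$. Then $X\ne A,B$, so $X$ splits $A$ or $B$ into two nonempty parts. If it splits only $A$, then $\phi_A(X\cap A)\le\phi(X)<c_0$, so $\alpha$ crosses $X$. The case in which it splits only $B$ is symmetric. If it splits both, then
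\[
\phi_A(X\cap A)+\phi_B(X\cap B)\le\phi(X\cap A)+\phi(X\cup A)\le\phi(X)+\phi(A)<2c_0 .
\]
One of the two terms on the left is less than $c_0$, so $\alpha$ or $\beta$ crosses $X$. The two sides of~\eqref{splitting} thus have the same basis. Both differentials are induced from $\Lambda(V)$, and the claim follows.

By induction and the K\"unneth formula, the homology of $N'$ is free and concentrated in degree $n-2$. The long exact sequence shows that the assertion passes from $c_0$ to $c_0+\varepsilon$.
\end{proof}

\subsection{Minimal models for $\term{\Cut_k}$ and $\term{\Prop_k}$}
Fix $0\le k\le\infty$. A \emph{cut} of a graph is a partition of its vertices into two nonempty sets. It is \emph{thin} if at most $k$ edges join the two sets. In an oriented graph we also require that these edges all point in the same direction.

The class $\Cut_k$, respectively $\Prop_k$, consists of the unoriented, respectively oriented, loopless graphs in which every subgraph with at least two vertices has a thin cut. For instance, $\Cut_1$ is the class of forests, and $\Prop_\infty$ is the class of wheel-free graphs.

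\begin{theorem}
\label{disconnected}
The classes $\Cut_k$ and $\Prop_k$ are hereditary and spherical over $\bbZ$, with $r(\Gamma)=|V(\Gamma)|-1$. Over any field, the following holds for a hereditary class $\ttC$ of disconnected type.
\begin{itemize}
\item[(i)] If $\ttC$ is unoriented, it is Koszul if and only if $\ttC=\Gr$ or $\ttC=\Cut_k$ for some $0\le k\le\infty$.
\item[(ii)] If $\ttC$ is oriented and contains no wheel, it is Koszul if and only if $\ttC=\Prop_k$ for some $0\le k\le\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider first $\Cut_k$ or $\Prop_k$. Condition (H2) is clear. Let $H$ and $\Gamma/H$ belong to the class. Then $\Gamma$ is loopless and $H$ is an induced subgraph. A subgraph of $\Gamma$ with at least two vertices either lies in $H$, or has an image in $\Gamma/H$ with at least two vertices. In the second case a thin cut of the image pulls back to a thin cut. This proves (H1).

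Since the class contains no loops, the fibers of each $x\in L(\Gamma)$ are induced subgraphs. So $L(\Gamma)$ is a subposet of $\Pi_V$, $V=V(\Gamma)$, closed under meets. Its elements with two blocks are the thin cuts. In particular, the primes are the members with two vertices. Hence all maximal chains have length $n-1$, where $n=|V|$, and the coatoms are the thin cuts.

Let $n\ge2$. If $k=\infty$, replace $k$ by $|E(\Gamma)|$. In the unoriented case, let $\phi(X)$ be the number of edges between $X$ and $V\setminus X$. In the oriented case, let it be the number of edges leaving $X$ plus $k+1$ times the number of edges entering $X$. The function $\phi$ is submodular, and a cut is thin exactly when $\phi<k+1$ on one of its sides.

Encode a partition by the set of pairs that lie within its blocks. The complex $\Delta$ of Lemma~\ref{crosscut} then consists of the sets of pairs that fail to cross some thin cut. As $\Lambda(V)$ is acyclic,
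\[
\widetilde H_{j-2}(L(\Gamma)^\circ)\cong\widetilde H_{j-2}(\Delta)\cong H_j\big(N(V,\phi,k+1)\big).
\]
So the class is spherical by Lemma~\ref{submodular}. Together with Proposition~\ref{all} and Theorem~\ref{criterion}, this shows that all listed classes are Koszul.

Conversely, let $\ttC$ be Koszul, and hence spherical. It contains all edgeless graphs. If it contains a loop, then by (H1) it contains all graphs with one vertex. Every graph has such a quotient with an edgeless fiber, so $\ttC=\Gr$.

Assume now that $\ttC$ contains no loop. Then its members with two vertices are prime, and the edgeless graph on $n$ vertices has rank $n-1$. Given $\Gamma\in\ttC$, let $\Gamma'$ be the disjoint union of the vertices of $\Gamma$ and of its edges, each edge having two new endpoints. By Lemma~\ref{basic}(i), $\Gamma'\in\ttC$. Collapsing its edges and using~\eqref{additive} gives $r(\Gamma')=|V(\Gamma')|-1$. Since $\Gamma$ is a quotient of $\Gamma'$ with edgeless fibers, \eqref{additive} also gives $r(\Gamma)=|V(\Gamma)|-1$.

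Every member of $\ttC$ with at least two vertices therefore has a quotient in $\ttC$ with exactly two vertices. Let $k$ be the supremum of the numbers of edges of the two-vertex members of~$\ttC$. By (H2), these members are exactly the loopless two-vertex graphs whose cut is thin. Here we use, in case (ii), the absence of wheels. Thus $\ttC$ is contained in $\Cut_k$, respectively in $\Prop_k$. The opposite inclusion follows from (H1) by induction on the number of vertices, applied to the two sides of a thin cut.
\end{proof}

\subsection{Minimal model for $\term{\Prop_\infty}$}
The algebras of $\term{\Prop_\infty}$ are PROPs. Let $\Gamma$ be a wheel-free graph with vertex set $V$, $|V|=n\ge2$. Then $L(\Gamma)$ is the lattice of order congruences of the partial order generated by the edges. Its homotopy type was found by Jen\v ca and Sarkoci~\cite{JS}, and it is shellable by~\cite{SW}. Steps 3 and 4 below lift the counting recursion of~\cite{JS} to explicit cycles.

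A \emph{linear extension} of $\Gamma$ is a word $w=v_1\cdots v_n$ listing $V$ so that all edges point from left to right. Put
\[
m_w:=[v_1v_2,\,v_2v_3,\ldots,v_{n-1}v_n]\in Z(\Pi_V).
\]
These are the splitting cycles of Wachs~\cite{Wa}. The chains of $m_w$ consist of partitions of $w$ into intervals. Such partitions have wheel-free quotients, so $m_w\in D(\Gamma)$.

Call a set of vertices \emph{closed} if it is a union of components of $\Gamma$. A linear extension is \emph{$v$-reduced} if it has no nonempty closed prefix avoiding the vertex $v$.

\begin{theorem}
\label{props}
Over $\bbZ$, the module $D(\Gamma)$ of generators of the minimal model of $\term{\Prop_\infty}$ is spanned by the elements $m_w$, of degree $n-2$. A complete set of relations between them is
\begin{equation}
\label{shuffle}
\sum_{w\ \text{\rm a shuffle of}\ a,\,b}\sgn(w)\,m_w=0 .
\end{equation}
Here $\Gamma=\Gamma'\sqcup\Gamma''$, the words $a$ and $b$ are linear extensions of $\Gamma'$ and $\Gamma''$, and $\sgn(w)$ is the sign of the permutation taking $ab$ to $w$. For each vertex $v$, the elements $m_w$ with $v$-reduced $w$ form a basis. The differential is
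\begin{equation}
\label{stasheff}
\pa m_w=\sum_{w=abc,\ 2\le|b|<n}(-1)^{|a|+|b||c|}\;m_{a*c}\circ_{H(b)}m_b ,
\end{equation}
where $H(b)$ is the subgraph induced on the letters of $b$, and $*$ is its image in $\Gamma/H(b)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the differential.} By~\eqref{residue}, $\delta_Hm_w$ vanishes unless $V(H)$ is an interval $b$ of $w=abc$. In that case it equals $(-1)^{(|b|-1)|c|}\,m_{a*c}\ot m_b$. As $r(\Gamma/H)=|a|+|c|$, formula~\eqref{differential} becomes~\eqref{stasheff}.

\emph{Step 2: the relations hold.} We prove~\eqref{shuffle} in $Z(\Pi_V)$ for any two nonempty complementary words $a,b$, by induction on $n$. For $n=2$ it reads $m_{uv}=m_{vu}$. For $n>2$ it suffices to show that the left side is killed by $\delta_{uv}$ for each atom $uv$ of $\Pi_V$. By Step~1, only the words in which $u$ and $v$ are adjacent contribute. Such a word contributes with the sign $(-1)^\ell$, where $\ell$ is the number of letters after the pair.

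If $u$ is in $a$ and $v$ is in $b$, exchanging them cancels the terms in pairs. If they lie in the same word but are not consecutive in it, nothing contributes. If they are consecutive in the same word, merging them identifies the contributing shuffles with all shuffles of the resulting shorter pair of words. When the pair moves past a letter of the other word, $\sgn(w)$ is unchanged, while both $(-1)^\ell$ and the sign of the shorter shuffle change. So we obtain, up to a common sign, a relation~\eqref{shuffle} on $n-1$ letters.

\emph{Step 3: the $m_w$ span.} This is clear for $n=2$, so let $n>2$. Choose a vertex $v$ with no incoming edges. Let $U$ be the set of vertices $u$ such that the atom $uv$ belongs to $L(\Gamma)$, and consider
\[
\Phi:=(\delta_{uv})_{u\in U}:D(\Gamma)\longrightarrow\bigoplus_{u\in U}D(\Gamma/uv).
\]
An element of its kernel is a cycle of dimension $n-3$ in the poset $Q$ obtained from $L(\Gamma)^\circ$ by removing these atoms. The partition $y=\{\{v\},V\setminus\{v\}\}$ lies in $Q$, and $x\wedge y\in Q$ for all $x\in Q$. So $Q$ is contractible. Its dimension is at most $n-3$, and therefore $\Phi$ is injective.

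Give the merged vertex of $\Gamma/uv$ the name $u$. Let $z=u_1\cdots u_{n-1}$ be a linear extension of $\Gamma/uv$, with $u=u_j$. For $1\le i\le j$, inserting $v$ just before $u_i$ gives a linear extension $w_i$ of $\Gamma$. Write $m_z^{(i)}$ for the element $m_z$ of the summand $D(\Gamma/u_iv)$. By Step~1,
\[
\Phi(m_{w_1})=\pm m_z^{(1)},\qquad
\Phi(m_{w_i})=\pm m_z^{(i)}\pm m_z^{(i-1)}\quad\text{for }1<i\le j.
\]
Hence $m_z^{(j)}$ lies in the image of the span of the $m_w$. By induction, that span maps onto the target of $\Phi$. Since $\Phi$ is injective, the $m_w$ span $D(\Gamma)$ and $\Phi$ is an isomorphism.

\emph{Step 4: counting.} Cut a linear extension at the ends of all its closed prefixes. The resulting segments are closed, and the extension is $v$-reduced exactly when $v$ lies in the first segment. Rotating the segments cyclically shows that the number $\nu(\Gamma)$ of $v$-reduced extensions does not depend on $v$. For $n=2$ it equals $1$.

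Let $n>2$ and choose $v$ as in Step~3. A $v$-reduced extension does not end with $v$, since $v$ would then be isolated and the preceding letters would form a closed prefix. Merging $v$ with its successor gives a bijection from the $v$-reduced extensions of $\Gamma$ to the pairs consisting of some $u\in U$ and a $u$-reduced extension of $\Gamma/uv$. Thus $\nu(\Gamma)=\sum_{u\in U}\nu(\Gamma/uv)$. By Step~3 and induction, $D(\Gamma)$ is free of rank $\nu(\Gamma)$.

\emph{Step 5: there are no further relations.} Fix any vertex $v$. Let $D'$ be the abelian group generated by symbols $m_w$ subject to~\eqref{shuffle}. If $w$ is not $v$-reduced, write $w=ab$, where $a$ is the longest closed prefix avoiding $v$. Relation~\eqref{shuffle} expresses $m_w$ through the other shuffles $w'$ of $a$ and $b$.

Let $c$ be a closed prefix of such a $w'$ that avoids $v$. The letters of $c$ coming from $b$ form a closed prefix of $b$ avoiding $v$. By the maximality of $a$, there are no such letters. So $c$ is a prefix of $a$, and it is a proper one because $w'\ne ab$. By induction on $|a|$, the $\nu(\Gamma)$ symbols $m_w$ with $v$-reduced $w$ generate $D'$. By Steps 2--4, $D'$ maps onto the free abelian group $D(\Gamma)$ of rank $\nu(\Gamma)$. This map is therefore an isomorphism, and these symbols form a basis.
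\end{proof}

A strongly homotopy PROP is thus a dg $\Sigma$-bimodule $P$ with the following operations. For each wheel-free graph $\Gamma$ with $n\ge2$ vertices and each linear extension $w$, there is a map of degree $n-2$
\[
m_w:\bigotimes_{v\in V(\Gamma)}P\big(\mathrm{out}(v),\mathrm{in}(v)\big)\longrightarrow P\big(\mathrm{out}(\Gamma),\mathrm{in}(\Gamma)\big).
\]
These maps are natural in isomorphisms of graphs and satisfy~\eqref{shuffle} and~\eqref{stasheff}, where $\pa m_w$ is the graded commutator of $m_w$ with the differential of $P$.

\begin{example}
For a connected graph there are no relations~\eqref{shuffle}, so the linear extensions form a basis of $D(\Gamma)$. An oriented path has one linear extension, and~\eqref{stasheff} is the $A_\infty$-identity. For edgeless graphs one obtains the identities of $C_\infty$-algebras. The graph $1\to3\leftarrow2$ has two generators, with
\[
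\pa m_{123}=m_{*3}\circ m_{12}-m_{1*}\circ m_{23},\qquad
\pa m_{213}=m_{*3}\circ m_{21}-m_{2*}\circ m_{13}.
\]
Since $m_{12}=m_{21}$, this component of the model is the chain complex of two intervals glued at an endpoint.
\end{example}

\end{document}
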